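\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the scaling limit for stochastic 2D inviscid
Boussinesq equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of D. Luo states that, as the transport noise spreads over more and
more Fourier modes, weak solutions of the stochastic 2D inviscid Boussinesq
equations approach the solution of a deterministic viscous system, uniformly for
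initial data in a ball of $L^2$. We prove it by applying It\^o's formula to the
squared $H^{-3/2}$-distance between the two solutions. The proof needs no
compactness argument, mild formulation or stochastic convolution.
\end{abstract}

\section{Introduction}

Galeati \cite{Gal} showed that transport noise acting on many Fourier modes has,
in a suitable limit, the same effect on a passive scalar as a deterministic
diffusion. This was extended to the 2D Euler equations by Flandoli, Galeati and
Luo \cite{FGL}, and to the inviscid Boussinesq equations by Luo \cite{Luo}. The
proof in \cite{Luo} obtains tightness from fractional time regularity, passes to
the limit by the theorems of Prohorov and Skorokhod, invokes uniqueness for the
limit system, and gets uniformity in the initial data by contradiction.

The simplest earlier proof known to us is the quantitative one of Flandoli,
Galeati and Luo \cite[Section 3.2]{FGL2}. It compares the mild forms of the two
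systems, by means of a maximal estimate for stochastic convolutions, smoothing
estimates for the heat semigroup and product rules in fractional Sobolev spaces.
The aim of this note is to show that the comparison can be made directly on the
weak formulation, by a single energy estimate. The tools are the
finite-dimensional It\^o formula, H\"older's inequality and the Sobolev
embeddings $H^{3/2}\subset L^\infty$ and $H^{1/2}\subset L^4$.

\subsection{The deterministic limit system}

Fix $\kappa,\nu,T>0$, and let $\T^2=\R^2/\Z^2$ and $\Z^2_0=\Z^2\setminus\{0\}$.
The unknowns are real and have zero mean. For scalar or vector valued $f$ we put
$$\hat f(l)=\int_{\T^2}f(x)e^{-2\pi i l\cdot x}\,\d x,\qquad
\|f\|_{H^s}^2=\sum_{l\in\Z^2_0}|2\pi l|^{2s}|\hat f(l)|^2,$$
and $\<f,g\>=\int fg\,\d x$. We abbreviate $L^2(0,T;H^s)$ to $L^2(H^s)$.

The state is the pair $X=(\theta,\omega)$ of temperature and vorticity. Its
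velocity $u=K*\omega$ is given by the Biot--Savart law, so that
$\nabla\cdot u=0$ and $\|u\|_{H^{s+1}}=\|\omega\|_{H^s}$. With
$$AX=\big((\kappa+\nu)\Delta\theta,\ \nu\Delta\omega\big),\qquad
F(X)=\big(-\nabla\cdot(u\theta),\ -\nabla\cdot(u\omega)+\partial_1\theta\big),$$
the viscous Boussinesq system is
\begin{equation}\label{det}
\partial_tX=AX+F(X).
\end{equation}
For $X_0\in L^2$, let $\Phi(X_0)$ be its solution in
$C([0,T];L^2)\cap L^2(H^1)$, given by the classical theory (see \cite{CD}).
The usual energy relations
$\frac{\d}{\d t}\|\theta\|_{L^2}^2=-2(\kappa+\nu)\|\theta\|_{H^1}^2$ and
$\frac{\d}{\d t}\|\omega\|_{L^2}^2\le2\|\omega\|_{L^2}\|\theta\|_{H^1}$ give
\begin{equation}\label{energy0}
\begin{gathered}
\sup_{t\le T}\|\theta_t\|_{L^2}\vee\sqrt{2\kappa}\,\|\theta\|_{L^2(H^1)}
\le\|\theta_0\|_{L^2},\\
\sup_{t\le T}\|\omega_t\|_{L^2}\le\|\omega_0\|_{L^2}
+\sqrt{2T/\kappa}\,\|\theta_0\|_{L^2}.
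\end{gathered}
\end{equation}
We fix an arbitrary constant $C_0\ge1+(1+\sqrt{2T})/\sqrt\kappa$. Then
\eqref{energy0} implies
\begin{equation}\label{energy}
\sup_{t\le T}\|X_t\|_{L^2}\vee\|\theta\|_{L^2(H^1)}\le C_0\|X_0\|_{L^2}.
\end{equation}

\subsection{The stochastic model and the main result}

Split $\Z^2_0$ into disjoint sets $\Z^2_+$ and $-\Z^2_+$. Let
$a_k=a_{-k}=k^\perp/|k|$ for $k\in\Z^2_+$, and $e_k(x)=a_ke^{2\pi ik\cdot x}$.
Let $\{W^k\}_{k\in\Z^2_0}$ be complex Brownian motions with
\begin{equation}\label{BM}
\overline{W^k}=W^{-k},\qquad [W^k,W^l]_t=2t\,\delta_{k,-l}.
\end{equation}
The noise coefficients form a nonzero real sequence $\sigma\in\ell^2(\Z^2_0)$,
always assumed to be \emph{radial}: $\sigma_k$ depends only on $|k|$. The
inviscid Boussinesq equations with diffusivity $\kappa$ and Stratonovich
transport noise then have the It\^o form
\begin{equation}\label{sto}
\d X=\big(AX+F(X)\big)\,\d t
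+\frac{\sqrt{2\nu}}{\|\sigma\|_{\ell^2}}\sum_k\sigma_k\,e_k\cdot\nabla X\,\d W^k_t .
\end{equation}
Here the part $\nu\Delta$ of $A$ is the It\^o--Stratonovich corrector.

Let $\mathcal C_\sigma(X_0)$ be the set of laws of those weak solutions of
\eqref{sto} (Definition \ref{def}) which start from $X_0$ and satisfy the energy
bound \eqref{energy} almost surely. These laws live on
$$\mathcal X=\big(L^2(0,T;L^2)\cap C([0,T];H^-)\big)\times C([0,T];H^-),
\qquad H^-=\bigcap_{\delta>0}H^{-\delta}.$$
The topology of $\mathcal X$ is generated by the monotone family of norms
$$\|X\|_{\mathcal X_\delta}=\|\theta\|_{L^2(L^2)}+\sup_{t\le T}\|X_t\|_{H^{-\delta}},
\qquad 0<\delta\le1,$$
and $\|X-Y\|_{\mathcal X}$ denotes any translation invariant distance inducing
it. The following is \cite[Theorem 1.2]{Luo}.

\begin{theorem}[Scaling limit]\label{main}
Let $\sigma^N\in\ell^2$, $N\ge1$, be radial and such that
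$\|\sigma^N\|_{\ell^\infty}/\|\sigma^N\|_{\ell^2}\to0$. Then for all $R,\eps>0$,
$$\lim_{N\to\infty}\ \sup_{\|X_0\|_{L^2}\le R}\ \sup_{Q\in\mathcal C_{\sigma^N}(X_0)}
Q\big(\{\varphi\in\mathcal X:\|\varphi-\Phi(X_0)\|_{\mathcal X}>\eps\}\big)=0 .$$
\end{theorem}

\begin{remark}[The class of solutions]\label{rem-class}\rm
In \cite{Luo} the energy bound is not written into the definition of
$\mathcal C_\sigma(X_0)$. It is proved for the solutions constructed there, and
the proof of the limit theorem then applies it to every member of
$\mathcal C_\sigma(X_0)$. We have made this hypothesis explicit, as is done in
\cite{FGL2}.

We show in the appendix that \emph{every} weak solution satisfies \eqref{energy}
when $\sum_k|k|^2\sigma_k^2<\infty$. This includes finitely supported $\sigma$,
the case mainly considered in \cite{Luo}. For such noise, Theorem \ref{main}
therefore holds with no restriction on the weak solutions. For rougher $\sigma$
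it covers all solutions that satisfy \eqref{energy}; we do not know whether
there are others.
\end{remark}

The proof rests on the choice of the space in which the distance is measured. In
an $H^{-s}$ energy estimate the operator $A$ controls the $H^{1-s}$-norm. If
$s>1$, the It\^o correction is small and no longer cancels this gain. If $s<2$,
the gain absorbs the nonlinearity, which on bounded subsets of $L^2$ is Lipschitz
with respect to the $H^{-1}$-norm. We take $s=3/2$.

Several ingredients have predecessors. The idea of a direct stability estimate in
a negative Sobolev norm, and that of bounding the noise through both
$\|\sigma\|_{\ell^\infty}$ and $\|\sigma\|_{\ell^2}$, come from \cite{FGL2}. The
It\^o equation for squared Fourier coefficients appears in \cite{Gal} and is the
starting point of \cite{LTZ,LT}. It\^o's formula for negative Sobolev norms is
used in \cite{CM,GGM} to prove regularization by Kraichnan noise. Our contribution
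is to apply it to the difference of the stochastic and deterministic solutions,
in a norm for which the estimate closes at once. We do not aim at good rates:
those which our argument yields in $C([0,T];H^{-\delta})$, $\delta<1$, are weaker
than the rates in \cite{FGL2}.

Section 2 recalls the notion of weak solution and proves two elementary
estimates, and Section 3 deduces Theorem \ref{main}. The appendix justifies Remark
\ref{rem-class} and is not used in Sections 2 and 3.

\section{Weak solutions and two elementary estimates}

\begin{definition}\label{def}
A weak solution of \eqref{sto} with initial value $X_0\in L^2$ consists of a
filtered probability space $(\Xi,\mathcal F,(\mathcal F_t),\P)$,
$(\mathcal F_t)$-Brownian motions $\{W^k\}$ satisfying \eqref{BM}, and a
progressively measurable process $X\in L^2(\Xi;L^2(0,T;L^2))$ with the following
property. For each $\phi\in C^\infty(\T^2)$, the time-integrated form of
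\eqref{sto}, tested against $\phi$, holds almost surely for all $t\in[0,T]$.
\end{definition}

The Fourier coefficients of a weak solution are continuous in time. Hence, under
\eqref{energy}, its paths are continuous in $H^{-\delta}$ for every $\delta>0$.

The first lemma treats the nonlinearity. In this section and the next, $C$ denotes
absolute constants.

\begin{lemma}\label{lem-F}
If $\|X\|_{L^2}\vee\|Y\|_{L^2}\le B$, then
$$\|F(X)-F(Y)\|_{H^{-5/2}}\le L\,\|X-Y\|_{H^{-1}},\qquad L=C(1+B).$$
\end{lemma}

\begin{proof}
The buoyancy term is covered by $\|\partial_1h\|_{H^{-5/2}}\le\|h\|_{H^{-1}}$.
Let $u,v$ be the velocities of $X,Y$, and let $f,g$ be corresponding components of
$X,Y$. Write $uf-vg=(u-v)f+v(f-g)$. If $\psi$ is smooth and
$\|\psi\|_{H^{5/2}}\le1$, then
$\|\nabla\psi\|_{L^\infty}+\|\nabla^2\psi\|_{L^4}\le C$ by Sobolev embedding.
Therefore
$$|\<f,(u-v)\cdot\nabla\psi\>|\le C\|f\|_{L^2}\|u-v\|_{L^2}\le CB\|X-Y\|_{H^{-1}},$$
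and
\begin{align*}
|\<f-g,v\cdot\nabla\psi\>|
&\le\|f-g\|_{H^{-1}}\|\nabla(v\cdot\nabla\psi)\|_{L^2}\\
&\le C\|f-g\|_{H^{-1}}\big(\|\nabla v\|_{L^2}+\|v\|_{L^4}\big)
\le CB\|X-Y\|_{H^{-1}} .
\end{align*}
Taking the supremum over $\psi$ bounds $\|\nabla\cdot(uf-vg)\|_{H^{-5/2}}$ as
required.
\end{proof}

The second lemma is the source of smallness. Set
$$\alpha=\frac{\|\sigma\|_{\ell^\infty}}{\|\sigma\|_{\ell^2}},\qquad
p_k=\frac{\sigma_k^2}{\|\sigma\|_{\ell^2}^2}\quad(k\ne0),\qquad p_0=0,$$
so that $0\le p_k\le\alpha^2$ and $\sum_kp_k=1$.

\begin{lemma}\label{lem-p}
For every $m\in\Z^2$ one has $\sum_{l\ne0}p_{l-m}/|l|\le9\alpha$.
\end{lemma}

\begin{proof}
The terms with $|l|>1/\alpha$ contribute at most $\alpha\sum_kp_k=\alpha$. There
are $8j$ lattice points with $|l_1|\vee|l_2|=j$, so the other terms contribute at
most $\alpha^2\sum_{1\le j\le1/\alpha}8j/j\le8\alpha$.
\end{proof}

\section{Proof of Theorem \ref{main}}

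We begin with an estimate for a fixed noise.

\begin{proposition}\label{prop}
Let $X$ be a weak solution of \eqref{sto} and $Y=\Phi(X_0)$. Suppose that
$\|X_t\|_{L^2}\vee\|Y_t\|_{L^2}\le B$ for all $t\le T$, almost surely. Let
$\lambda=L^4/\nu^3$, with $L$ as in Lemma \ref{lem-F}. Then for every $r>0$,
$$\P\Big(\sup_{t\le T}\|X_t-Y_t\|_{H^{-3/2}}\ge r\Big)
\le\frac{6\nu B^2Te^{\lambda T}}{r^2}\,
\frac{\|\sigma\|_{\ell^\infty}}{\|\sigma\|_{\ell^2}} .$$
\end{proposition}

\begin{proof}
Put $Z=X-Y$ and $G=AZ+F(X)-F(Y)$. Testing the two equations against
$e^{-2\pi il\cdot x}$ gives $\hat Z_0(l)=0$ and
$$\d\hat Z(l)=\hat G(l)\,\d t+\frac{\sqrt{2\nu}}{\|\sigma\|_{\ell^2}}
\sum_k\sigma_k\,(2\pi i\,a_k\cdot l)\,\hat X(l-k)\,\d W^k_t .$$
By It\^o's formula and \eqref{BM},
\begin{equation}\label{mode}
\d|\hat Z(l)|^2=\Big(2\,{\rm Re}\big(\overline{\hat Z(l)}\cdot\hat G(l)\big)
+q_l\Big)\,\d t+\d M^l_t,
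\end{equation}
where
$$0\le q_l\le4\nu|2\pi l|^2\sum_mp_{l-m}|\hat X(m)|^2 .$$
Each $M^l$ is a martingale, because $\hat Z(l)$ and $q_l$ are bounded.

We sum the two drift terms with the weights $|2\pi l|^{-3}$. For the It\^o
correction, Lemma \ref{lem-p} gives
\begin{equation}\label{corr}
\sum_{l\ne0}\frac{q_l}{|2\pi l|^3}
\le\frac{4\nu}{2\pi}\sum_m|\hat X(m)|^2\sum_{l\ne0}\frac{p_{l-m}}{|l|}
\le6\nu B^2\alpha .
\end{equation}
For the other term we use Lemma \ref{lem-F}, the inequality
$\|Z\|_{H^{-1}}^2\le\|Z\|_{H^{-1/2}}\|Z\|_{H^{-3/2}}$, and
$a^{3/4}b^{1/4}\le a+b/4$:
\begin{equation}\label{drift}
\begin{aligned}
\<Z,G\>_{H^{-3/2}}
&\le-\nu\|Z\|_{H^{-1/2}}^2+L\|Z\|_{H^{-1/2}}\|Z\|_{H^{-1}}\\
&\le-\nu\|Z\|_{H^{-1/2}}^2
+\big(\nu\|Z\|_{H^{-1/2}}^2\big)^{3/4}\big(\lambda\|Z\|_{H^{-3/2}}^2\big)^{1/4}\\
&\le\tfrac{\lambda}{4}\|Z\|_{H^{-3/2}}^2 .
\end{aligned}
\end{equation}

Let $\tau=\inf\{t:\|Z_t\|_{H^{-3/2}}\ge r\}\wedge T$. Using \eqref{mode}, compute
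the expectation of $e^{-\lambda\tau}|\hat Z_\tau(l)|^2$, and then sum over $l$
with the same weights. The sum may be exchanged with the integrals, since
$\sum_l|2\pi l|^{-3}|\hat Z(l)||\hat G(l)|\le\|Z\|_{H^{-1/2}}\|G\|_{H^{-5/2}}$ is
bounded by a constant. By \eqref{corr} and \eqref{drift},
\begin{align*}
\E\big[e^{-\lambda\tau}\|Z_\tau\|_{H^{-3/2}}^2\big]
&\le\E\int_0^\tau e^{-\lambda t}\Big(2\<Z,G\>_{H^{-3/2}}
-\lambda\|Z\|_{H^{-3/2}}^2+6\nu B^2\alpha\Big)\,\d t\\
&\le6\nu B^2T\alpha .
\end{align*}
On the event in the statement, $\|Z_\tau\|_{H^{-3/2}}\ge r$ by continuity. So the
left-hand side is at least $e^{-\lambda T}r^2$ times the probability of that
event.
\end{proof}

The theorem now follows by interpolation.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\|X_0\|_{L^2}\le R$ and $B=C_0R$, and let $X$ be a weak solution with law
$Q\in\mathcal C_{\sigma^N}(X_0)$. Both $X$ and $\Phi(X_0)$ satisfy \eqref{energy}.
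Write $Z=X-\Phi(X_0)$, let $\zeta$ be its first component, and put
$D=\sup_{t\le T}\|Z_t\|_{H^{-3/2}}$. H\"older's inequality in Fourier variables
gives, for $0<\delta\le1$,
\begin{gather*}
\sup_{t\le T}\|Z_t\|_{H^{-\delta}}\le(2B)^{1-2\delta/3}D^{2\delta/3},\\
\|\zeta\|_{L^2(L^2)}^2\le\int_0^T\|\zeta_t\|_{H^1}\|\zeta_t\|_{H^{-1}}\,\d t
\le2B\sqrt T\,(2B)^{1/3}D^{2/3}.
\end{gather*}
Hence there is $r>0$, depending only on $\eps,B,T$, such that $D<r$ implies
$\|Z\|_{\mathcal X}\le\eps$. By Proposition \ref{prop},
$$Q\big(\{\varphi:\|\varphi-\Phi(X_0)\|_{\mathcal X}>\eps\}\big)\le\P(D\ge r)
\le\frac{6\nu B^2Te^{\lambda T}}{r^2}\,
\frac{\|\sigma^N\|_{\ell^\infty}}{\|\sigma^N\|_{\ell^2}} .$$
The right-hand side does not depend on $X_0$ or $Q$, and it tends to $0$.
\end{proof}

\begin{remark}\rm
Uniqueness for \eqref{det} was not used. It is a by-product: \eqref{mode} without
noise and \eqref{drift} show that two solutions in $L^\infty(0,T;L^2)$ with the
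same initial value coincide.
\end{remark}

\section{Appendix: Energy bounds for arbitrary weak solutions}

Here we prove the assertion made in Remark \ref{rem-class}. The method is the
renormalization of DiPerna and Lions \cite{DL}; see \cite{LMN} for its use in the
2D Euler equations and \cite{PS} for its adaptation to transport noise.

\begin{proposition}
If $\sigma$ is radial and $\sum_k|k|^2\sigma_k^2<\infty$, then every weak solution
of \eqref{sto} satisfies \eqref{energy0}, and hence \eqref{energy}, almost surely.
\end{proposition}

\begin{proof}
Taking real and imaginary parts, write the noise term as
$\sum_j\xi_j\cdot\nabla X\,\d w^j$. Here the $w^j$ are independent real Brownian
motions, and the $\xi_j$ are the divergence free fields
$\sqrt{8\nu p_k}\,a_k\cos(2\pi k\cdot x)$ and
$\sqrt{8\nu p_k}\,a_k\sin(2\pi k\cdot x)$, $k\in\Z^2_+$. Then
$\sum_j\|\nabla\xi_j\|_{L^\infty}^2<\infty$, and
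$$\sum_j\xi_j(x)\otimes\xi_j(y)=\Gamma(x-y),\qquad
\Gamma(z)=4\nu\sum_kp_k\,a_k\otimes a_k\cos(2\pi k\cdot z).$$
The matrix $\Gamma$ is divergence free, $\Gamma(0)=2\nu I_2$ by radial symmetry,
and $|\Gamma(z)-\Gamma(0)|\le C|z|^2$. In this proof $C$ may depend on
$\sigma$ and $\nu$.

Let $(f,\mu,g)$ be either $(\theta,\kappa,0)$ or $(\omega,0,\partial_1\theta)$.
Let $\rho_\delta$ be a standard mollifier and $f^\delta=\rho_\delta*f$. For a
divergence free field $b$, define
\begin{align*}
r_\delta(b)(x)&=\big(\rho_\delta*\nabla\cdot(bf)-b\cdot\nabla f^\delta\big)(x)\\
&=\int\big(b(y)-b(x)\big)\cdot\nabla\rho_\delta(x-y)f(y)\,\d y .
\end{align*}
Writing $b(y)-b(x)$ as an integral of $\nabla b$ along a segment gives the
commutator bounds of \cite[Lemma II.1]{DL}:
$$\|r_\delta(b)\|_{L^1}\le C\|\nabla b\|_{L^2}\|f\|_{L^2},\qquad
\|r_\delta(b)\|_{L^2}\le C\|\nabla b\|_{L^\infty}\|f\|_{L^2}.$$
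Whenever a right-hand side is finite, the left-hand side tends to $0$ with
$\delta$. This is clear for smooth $f$ and follows in general by density.
Moreover, $\sum_j\xi_jr_\delta(\xi_j)=((\Gamma-\Gamma(0))\nabla\rho_\delta)*f$, so
$$\nabla\cdot\sum_j\xi_jr_\delta(\xi_j)=h_\delta*f,\qquad
h_\delta=\nabla\cdot\big((\Gamma-\Gamma(0))\nabla\rho_\delta\big)
=(\Gamma-\Gamma(0)):\nabla^2\rho_\delta .$$
The kernel $h_\delta$ has zero integral, support in $\{|z|\le\delta\}$, and
$L^1$-norm at most $C$. Thus
$$\|h_\delta*f\|_{L^2}\le C\sup_{|z|\le\delta}\|f(\cdot-z)-f\|_{L^2}\to0 .$$

The weak formulation makes $f$ an It\^o process in $H^{-3}$. Hence $f^\delta$ is
an It\^o process in $H^2$, with
\begin{align*}
\d f^\delta={}&\big(-u\cdot\nabla f^\delta-r_\delta(u)+(\mu+\nu)\Delta f^\delta
+g^\delta\big)\,\d t\\
&+\sum_j\big(\xi_j\cdot\nabla f^\delta+r_\delta(\xi_j)\big)\,\d w^j .
\end{align*}
Let $\beta$ be smooth, with $\beta'$ and $\beta''$ bounded. Apply It\^o's formula
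to $\int\beta(f^\delta)\,\d x$ and integrate by parts. The transport terms vanish,
and the term containing $\nu$ cancels because $\Gamma(0)=2\nu I_2$. We obtain
\begin{equation}\label{renorm}
\begin{aligned}
&\int\beta(f^\delta_t)\,\d x
+\mu\int_0^t\<\beta''(f^\delta),|\nabla f^\delta|^2\>\,\d s\\
&\qquad=\int\beta(f^\delta_0)\,\d x+\int_0^t\<\beta'(f^\delta),g^\delta\>\,\d s
+\mathcal E^\delta_t,
\end{aligned}
\end{equation}
where
\begin{align*}
\mathcal E^\delta_t={}&\int_0^t\Big(\frac12\sum_j\<\beta''(f^\delta),r_\delta(\xi_j)^2\>
-\<\beta'(f^\delta),r_\delta(u)+h_\delta*f\>\Big)\,\d s\\
&+\sum_j\int_0^t\<\beta'(f^\delta),r_\delta(\xi_j)\>\,\d w^j .
\end{align*}
Since $f$ and $\nabla u$ belong to $L^2(\Xi;L^2(L^2))$, dominated convergence and
Doob's inequality show that $\E\sup_{t\le T}|\mathcal E^\delta_t|\to0$ as
$\delta\to0$.

Now take $\beta_n(y)=2n^2\big(\sqrt{1+y^2/n^2}-1\big)$. It satisfies
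$$0\le\beta_n\le y^2,\qquad|\beta_n'|\le2n,\qquad0<\beta_n''\le2,\qquad
(\beta_n')^2\le4\beta_n,$$
and $\beta_n\to y^2$, $\beta_n''\to2$ locally uniformly. Choose $\delta_n\to0$ so
fast that the corresponding errors $\eta_n=\sup_t|\mathcal E^{\delta_n}_t|$ satisfy
$\E\eta_n\le2^{-n}$. Then $\eta_n\to0$ almost surely. Put
$m_n^2=\sup_t\int\beta_n(f^{\delta_n}_t)\,\d x$. Fatou's lemma gives
$\|f_t\|_{L^2}\le\liminf_nm_n$ for almost every $t$, and hence for every $t$ by
continuity of the Fourier coefficients.

For $f=\theta$, \eqref{renorm} gives $m_n^2\le\|\theta_0\|_{L^2}^2+\eta_n$ and
$$2\kappa\|\nabla\gamma_n(\theta^{\delta_n})\|_{L^2(L^2)}^2
\le\|\theta_0\|_{L^2}^2+\eta_n,\qquad
\gamma_n(y)=\int_0^y\sqrt{\beta_n''(z)/2}\,\d z .$$
The functions $\gamma_n$ are $1$-Lipschitz and converge to the identity, so
$\gamma_n(\theta^{\delta_n})\to\theta$ in $L^2(L^2)$. Lower semicontinuity yields
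the first line of \eqref{energy0}. In particular,
$$J:=\int_0^T\|\partial_1\theta\|_{L^2}\,\d t\le\sqrt{T/(2\kappa)}\,\|\theta_0\|_{L^2}.$$

For $f=\omega$, \eqref{renorm} and $(\beta_n')^2\le4\beta_n$ give
$m_n^2\le\|\omega_0\|_{L^2}^2+2Jm_n+\eta_n$. Therefore
$\limsup_nm_n\le\|\omega_0\|_{L^2}+2J$, which yields the second line of
\eqref{energy0}.
\end{proof}

\end{document}
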